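\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Stability of recursive polynomials\\ by logarithmic derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding and Zhu gave criteria for the real stability and the Hurwitz stability of
polynomials defined by a first-order differential recurrence. Their proofs rest
on the Borcea--Br\"and\'en characterization of stability preservers. We prove
these criteria directly. In each case, following the classical idea behind
Laguerre's theorem, we write the quotient of two consecutive polynomials as a sum
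of terms lying in one half-plane. Nothing deeper than the factorization of
polynomials over $\mathbb{C}$ is used. We also show that one of their numerical
tests for real stability needs an additional sign condition. As applications, we
recover the Hurwitz stability of the alternating runs polynomials of dual Stirling
permutations and of the alternating Eulerian polynomials of types $A$ and $B$.
\end{abstract}

\tableofcontents

\section{Introduction}

Locating the zeros of a generating polynomial is one of the most effective ways to
learn about its coefficients. For example, if all zeros are real and nonpositive,
then the coefficients are log-concave, see the survey \cite{Bra15}. If the zeros
of a real polynomial merely lie in the closed left half-plane, then its nonzero
coefficients still share one sign.

Enumerative polynomials are frequently produced by first-order differential
operators. The Eulerian polynomials, for instance, are determined by $A_0(x)=1$ and
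\begin{equation}\label{Euler}
A_{n+1}(x)=(nx+1)A_n(x)+x(1-x)D_xA_n(x),
\end{equation}
where $D_x=d/dx$. Ding and Zhu \cite{DZ21} studied the general recurrence relation
\begin{equation}\label{main}
T_{n+1}(x)=(\alpha_nx^2+\beta_nx+\gamma_n)T_n(x)
+(\mu_nx^3+\nu_nx^2+\varphi_nx+\psi_n)D_xT_n(x)
\end{equation}
with real parameters. Their central result is a criterion for the real stability
of $T_n(x)$ \cite[Theorems 2.4 and 2.5]{DZ21}, together with its counterparts for
Hurwitz stability \cite[Theorems 2.15 and 4.6]{DZ21}. This paper gives short
self-contained proofs of these criteria. We do not treat their separate results on
Tur\'an expressions and on the alternatingly increasing property. Theorem numbers
refer to the preprint \cite{DZ21}; see \cite{DZ24a,DZ24b} for the authors' later
journal articles on these subjects.

All four theorems are deduced in \cite{DZ21} from the characterization of Borcea
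and Br\"and\'en \cite{BB09}, which in turn depends on the Grace--Walsh--Szeg\H{o}
coincidence theorem and the Lieb--Sokal lemma. The proofs also use the
Hermite--Biehler theorem and its bivariate form. The last one further needs an
extension of Br\"and\'en's test for real stability \cite{Bra07} and four polynomial
inequalities for an auxiliary polynomial in three variables. We use none of these.
The other standard tool, the interlacing method of Liu and Wang \cite{LW07}, is
elementary. However, it concerns real zeros only, and it requires a sign condition
on the coefficient of $D_xT_n(x)$ at the zeros of $T_n(x)$, which the criteria
above do not assume.

Our method is to expand $T_{n+1}(z)/T_n(z)$ over the zeros of $T_n(x)$. The idea is
classical: it underlies the Gauss--Lucas theorem and Laguerre's theorem on polar
derivatives, see \cite{M66,RS02}. Shi \cite[Lemma 2.4]{Shi26} recently used it for
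a particular recurrence of type \eqref{main}. Our contribution is to show that it
yields the general criteria in a few lines each.

In Section $2$, we prove one identity for complex numbers (see Lemma
\ref{lem+id}) and derive from it the criterion for real stability (see Theorems
\ref{thm+FG} and \ref{thm+RS}). Part (2) of \cite[Theorem 2.5]{DZ21} is false as
printed, so we give a counterexample and supply the missing sign condition (see
Remark \ref{rem+counter}). We then read off the criterion for Hurwitz stability
from a single formula (see Theorem \ref{thm+HS}) and apply it to the alternating
runs polynomials of Ma and Wang \cite{MW16}.

In Section $3$, the same identity gives the Hurwitz stability, and hence the
semi-$\gamma$-positivity, of a class of symmetric polynomials (see Theorem
\ref{thm+sym}).

Throughout, $\Re(z)$, $\Im(z)$ and $\bar z$ are the real part, the imaginary part
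and the conjugate of $z\in\mathbb{C}$, and $\mathbb{N}=\{0,1,2,\dots\}$. Zeros are
listed with multiplicity, and $f'$ stands for $D_xf$.

\section{Stability of recursive polynomials}

\subsection{Definitions and a basic identity}

A polynomial is \emph{stable} (resp., \emph{Hurwitz stable}) if it vanishes
identically or has no zero with $\Im(z)>0$ (resp., $\Re(z)>0$). A stable
polynomial with real coefficients is \emph{real stable}. For a nonzero real
polynomial this means that all zeros are real.

Let $F,G\in\mathbb{R}[x]$ be nonzero and real-rooted, with zeros
$b_1\ge b_2\ge\cdots$ and $a_1\ge a_2\ge\cdots$, respectively. Write $F\preceq G$
if $\deg G-\deg F\in\{0,1\}$ and
$$
a_1\ge b_1\ge a_2\ge b_2\ge\cdots.
$$
Write $F\ll G$ if either $F\preceq G$ and the leading coefficients have the same
sign, or $G\preceq F$ and they have opposite signs.

For $F,Q\in\mathbb{R}[x]$ and $m\in\mathbb{N}$, put
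\begin{equation}\label{op}
Tf=Ff+Qf',\qquad G=xF+mQ.
\end{equation}
One step of \eqref{main} is the case
\begin{equation}\label{FQ}
F=\alpha x^2+\beta x+\gamma,\qquad Q=\mu x^3+\nu x^2+\varphi x+\psi,\qquad m=\deg T_n,
\end{equation}
where we drop the index $n$ from the parameters. If some $T_n$ is zero, then so are
all later terms, and we impose no hypothesis from that point on.

Let $f\ne0$ have zeros $r_1,\dots,r_d$, where $d\le m$, and suppose
$F(z)f(z)\neq0$. Since $mQ=G-xF$ and $f'(z)/f(z)=\sum_j1/(z-r_j)$, we have
\begin{equation}\label{sum}
\frac{m\,Tf(z)}{F(z)f(z)}=m-d+\sum_{j=1}^dw_j,
\quad\text{where}\quad
\zeta=\frac{G(z)}{F(z)},\quad w_j=\frac{\zeta-r_j}{z-r_j}.
\end{equation}
The next lemma will place all the $w_j$ in one half-plane.

\begin{lem}\label{lem+id}
Let $z,\zeta,r\in\mathbb{C}$ with $z\ne r$, and let $w=(\zeta-r)/(z-r)$. Then
\begin{align}
\Im\big((z-\bar\zeta)w\big)&=\Im(\zeta)+|w|^2\,\Im(z)-|1-w|^2\,\Im(r),\label{im}\\
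\Re\big((z+\bar\zeta)w\big)&=\Re(\zeta)+|w|^2\,\Re(z)-|1-w|^2\,\Re(r).\label{re}
\end{align}
\end{lem}

\begin{proof}
Multiplying $(1-w)r=\zeta-wz$ by $1-\bar w$ gives
$$
wz+\bar w\zeta=\zeta+|w|^2z-|1-w|^2r.
$$
Take imaginary and real parts, noting that $\bar w\zeta$ is the conjugate of
$w\bar\zeta$.
\end{proof}

\begin{rem}
The left side of \eqref{sum} is the value at $z$ of $(mf+(\zeta-x)f')/f$, whose
numerator is the polar derivative of $f$ with pole $\zeta$. Lemma \ref{lem+id} is
an explicit form of the convexity argument in the usual proof of Laguerre's
theorem. The pair $F,G$ is the one introduced in \cite{DZ21}.
\end{rem}

\subsection{Real stability}

We first recall the easy direction of the Hermite--Biehler theorem, with its
standard proof by angles.

\begin{lem}\label{lem+angle}
Let $F\ll G$, $\Im(z)>0$ and $\zeta=G(z)/F(z)$. Then $\Im(\zeta)\ge0$, and $\zeta$
is real only if $G=\zeta F$.
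\end{lem}

\begin{proof}
Replacing $(F,G)$ by $(G,-F)$ replaces $\zeta$ by $-1/\zeta$. So we may assume that
$F\preceq G$ and that the leading coefficients have the same sign. The angle
$\theta(t)=\arg(z-t)\in(0,\pi)$ increases strictly with $t\in\mathbb{R}$, and
$$
\theta(a_1)-\theta(b_1)+\theta(a_2)-\theta(b_2)+\cdots
$$
is an argument of $\zeta$. This is an alternating sum of weakly decreasing numbers
in $(0,\pi)$. Hence it lies in $[0,\pi)$, and it vanishes only if $F$ and $G$ have
the same zeros.
\end{proof}

The main theorem contains \cite[Theorem 2.4]{DZ21}. It allows $F$ and $Q$ to have
any degrees.

\begin{thm}\label{thm+FG}
Let $T$ and $G$ be defined by \eqref{op}. If $F\ll G$, then $Tf$ is stable for
every stable polynomial $f$ of degree at most $m$. In particular, $T$ preserves
real stability in degrees at most $m$.
\end{thm}

\begin{proof}
If $m=0$, then $Tf$ is a constant multiple of $F$. So let $m\ge1$ and $f\ne0$, and
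suppose that $Tf(z)=0$ for some $z$ with $\Im(z)>0$. Then $F(z)f(z)\ne0$. Multiply
\eqref{sum} by $z-\bar\zeta$ and take imaginary parts. By \eqref{im},
$$
0=m\,\Im(\zeta)+\Big(m-d+\sum_{j=1}^d|w_j|^2\Big)\Im(z)
+\sum_{j=1}^d|1-w_j|^2\big(-\Im(r_j)\big).
$$
All three terms are nonnegative, the first by Lemma \ref{lem+angle}. Hence $\zeta$
is real, $d=m$, and every $w_j$ is zero. Thus $G=\zeta F$ and $f=c(x-\zeta)^m$ for
a constant $c$, so that
$$
Tf=c(x-\zeta)^{m-1}(G-\zeta F)
$$
vanishes identically.
\end{proof}

Some authors also write $F\ll0$ and $0\ll G$ for real-rooted $F$ and $G$. The
theorem holds under this convention too. For $G=0$ the proof applies with
$\zeta=0$. For $F=0$ and $m\ge1$ we have $Tf=Gf'/m$, and at a point $z$ of the
upper half-plane every term of $f'(z)/f(z)=\sum_j1/(z-r_j)$ has negative imaginary
part.

The numerical tests of \cite[Theorem 2.5]{DZ21} now follow from one evaluation each.

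\begin{thm}\label{thm+RS}
Let $T_n(x)$ satisfy \eqref{main} with $T_{n_0}(x)$ real stable. For each
$n\ge n_0$, suppose that the polynomials $F$ and $G$ given by \eqref{op} and
\eqref{FQ} have positive leading coefficients, that $\deg G-\deg F\in\{0,1\}$, and
that one of the following holds:
\begin{itemize}
\item[\rm(1)] $\deg F\le1$ and $\beta\gamma\varphi-\gamma^2\nu-\beta^2\psi\ge0$;
\item[\rm(2)] $\deg F=\deg G=2$, $\psi=0$, $\beta\ge0$, $\gamma\ge0$ and
$$m(\beta+m\nu)(\beta\varphi-\gamma\nu)-\alpha(\gamma+m\varphi)^2\ge0.$$
\end{itemize}
Then $T_n(x)$ is real stable for all $n\ge n_0$.
\end{thm}

\begin{proof}
By Theorem \ref{thm+FG} and induction, it suffices to check $F\preceq G$.

For (1), this is trivial if $F$ is constant. Otherwise $\alpha=m\mu=0$, and at the
zero $s=-\gamma/\beta$ of $F$ we have
$$
\beta^2G(s)=\beta^2mQ(s)=-m(\beta\gamma\varphi-\gamma^2\nu-\beta^2\psi)\le0.
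$$
So $G$ is real-rooted with $s\le a_1$, and $a_2\le s$ if $G$ is quadratic.

For (2), write $G=x(Ax+B)$, where $A=\beta+m\nu>0$ and $B=\gamma+m\varphi$. The
zeros of $G$ are $0$ and $s=-B/A$. Since $\beta B-\gamma A=m(\beta\varphi-\gamma\nu)$,
$$
A^2F(s)=\alpha B^2-A(\beta B-\gamma A)\le0.
$$
So $F$ has real zeros $b_2\le s\le b_1$, and $b_1\le0$ because $\beta,\gamma\ge0$.
\end{proof}

\begin{rem}\label{rem+counter}
The conditions $\beta,\gamma\ge0$ in (2) are absent from \cite{DZ21}, and without
them the statement fails. Take $m=1$, $F=x^2-4$ and $Q=-x^3+x^2+5x$. Then
$G=x^2+x$ and the expression displayed in (2) equals $3$, but
$$
T(2x-1)=x^2+2x+4
$$
has no real zero. When the inequality in (2) is strict, the added conditions are in
fact necessary for the relation $F\ll G$ on which the argument in \cite{DZ21}
relies. Indeed, then $s<b_1$, so $F\ll G$ forces $b_1\le0$ and hence
$\beta,\gamma\ge0$. They hold in the only application of (2) in that paper
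\cite[Corollary 2.12]{DZ21}.
\end{rem}

\begin{ex}[\textbf{Eulerian polynomials}]
In \eqref{Euler} with $n\ge1$, we have $m=n-1$, $F=nx+1$ and $G=x(x+n)$. Since
$-n\le-1/n\le0$, Theorem \ref{thm+FG} and $A_1(x)=1$ give the classical fact that
$A_n(x)$ has only real zeros.
\end{ex}

\subsection{Hurwitz stability}

The next theorem contains both cases of \cite[Theorem 2.15]{DZ21}. Ding and Zhu
split the bivariate symbol of $T$ into terms with nonnegative real part. The same
kind of splitting can be applied to $Tf/f$ itself, and then no theorem on symbols
is needed.

\begin{thm}\label{thm+HS}
Let $T_n(x)$ satisfy \eqref{main} with $\nu=\psi=0$, and let $T_{n_0}(x)$ be
Hurwitz stable. For each $n\ge n_0$, suppose that
$$
\beta,\gamma,\varphi\ge0\qquad\text{and}\qquad\alpha\ge-m\mu\ge0,
$$
where $m=\deg T_n$. Then $T_n(x)$ is Hurwitz stable for all $n\ge n_0$.
\end{thm}

\begin{proof}
Let $f=T_n$ be nonzero and Hurwitz stable, with zeros $r_1,\dots,r_m$. The quotient
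$z^2/(z-r)$ equals $z$ if $r=0$, and $z-(z^{-1}-r^{-1})^{-1}$ otherwise. Hence,
whenever $zf(z)\ne0$,
\begin{equation}\label{hurwitz}
\frac{Tf(z)}{zf(z)}=(\alpha+m\mu)z+\beta+\frac{\gamma}{z}
+\sum_{j=1}^m\frac{\varphi}{z-r_j}+\sum_{r_j\ne0}\frac{-\mu}{z^{-1}-r_j^{-1}}.
\end{equation}
Inversion preserves the sign of the real part, and $\Re(r_j)\le0$. So each of
$$
z,\qquad 1,\qquad \frac1z,\qquad \frac1{z-r_j},\qquad \frac1{z^{-1}-r_j^{-1}}
$$
has positive real part for $\Re(z)>0$. Their coefficients in \eqref{hurwitz} are
nonnegative constants (if $m=0$, the two sums are empty). Therefore $T_{n+1}=Tf$
either vanishes identically or has no zero with $\Re(z)>0$.
\end{proof}

Ma and Wang \cite{MW16} showed that the polynomials defined by $R_0(x)=1$ and
$$
R_{n+1}(x)=(2nx^2+x)R_n(x)+x(1-x^2)D_xR_n(x)
$$
count a dual set of Stirling permutations by alternating runs. Their Hurwitz
stability is stated as a conjecture of Ma and Wang in
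\cite[Conjecture 2.13]{DZ21} and proved in \cite[Proposition 2.16]{DZ21}. Formula
\eqref{hurwitz} gives slightly more.

\begin{coro}
Every nonzero zero of $R_n(x)$ has negative real part.
\end{coro}

\begin{proof}
Here $\alpha=2n$, $\beta=\varphi=1$, $\gamma=0$, $\mu=-1$, and $m\le2n$ by the
recurrence. Assume the claim for $f=R_n$, and let $z\ne0$ with $\Re(z)\ge0$. Every
term on the right of \eqref{hurwitz} has nonnegative real part, and one of them is
$\beta=1$. Hence $R_{n+1}(z)\ne0$.
\end{proof}

\section{Symmetric polynomials and Hurwitz stability}

A nonzero polynomial $f\in\mathbb{R}[x]$ of degree $m$ is \emph{symmetric} if
$x^mf(1/x)=f(x)$. Following Ma, Ma and Yeh \cite{MMY19}, it is
\emph{semi-$\gamma$-positive} if
$$
f(x)=(1+x)^{\varepsilon}\sum_{i=0}^kg_ix^i(1+x^2)^{k-i}
$$
with $\varepsilon\in\{0,1\}$ and all $g_i\ge0$. The link with Hurwitz stability is
due to Ding and Zhu \cite[Theorem 4.3]{DZ21}. We include their short argument for
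completeness.

\begin{lem}\label{lem+semi}
A symmetric Hurwitz stable polynomial $f$ with $f(1)>0$ is semi-$\gamma$-positive.
\end{lem}

\begin{proof}
Write $\deg f=2k+\varepsilon$. By symmetry, $f(x)=(1+x)^\varepsilon x^kh(x+1/x)$
for a real polynomial $h$ of degree $k$, and $h(2)>0$. Every $u$ with $\Re(u)>0$
equals $z+1/z$ for some $z$, and then $\Re(z)>0$. So $h$ is Hurwitz stable. It is
therefore a positive multiple of a product of factors $u+s$ and $u^2+su+t$ with
$s,t\ge0$. Thus the coefficients of $h$, which are the $g_i$ in reverse order, are
nonnegative.
\end{proof}

\subsection{A symmetric recurrence}

Consider the following case of \eqref{main}, where again $m=\deg T_n$ and the
parameters may depend on $n$:
\begin{equation}\label{sym}
T_{n+1}(x)=(-m\mu x^2+\beta x+\beta+m\nu)T_n(x)
+(\mu x^3+\nu x^2-\nu x-\mu)D_xT_n(x).
\end{equation}
The next result is \cite[Theorem 4.6]{DZ21}, with its standing assumptions written
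out.

\begin{thm}\label{thm+sym}
Let $T_n(x)$ satisfy \eqref{sym} with $T_0(x)$ Hurwitz stable. For each $n$,
suppose that
$$
\mu\le0\le\nu,\qquad\mu+\nu\le0,\qquad2\beta+m(\mu+\nu)\ge0.
$$
Then every $T_n(x)$ is Hurwitz stable. If in addition $T_0(x)$ is symmetric with
positive leading coefficient and $\deg T_{n+1}=\deg T_n+1$ for all $n$, then every
$T_n(x)$ is symmetric and semi-$\gamma$-positive.
\end{thm}

\begin{proof}
Put $a=-m\mu$ and $c=\beta+m\nu$. Then
$$
F=ax^2+\beta x+c,\qquad G=cx^2+\beta x+a.
$$
Since $c-a=\beta+m(\mu+\nu)$, the hypotheses give $|c-a|\le\beta$ and $a,c\ge0$.

Let $f=T_n$ be nonzero and Hurwitz stable. If $m=0$, then $Tf=\beta(1+x)f$. If
$m\ge1$ and $a=c=0$, then $\beta=\mu=\nu=0$ and $Tf=0$. In all other cases, let
$z=\rho e^{i\theta}$ with $\rho>0$ and $|\theta|<\pi/2$. Expanding the product
$(cz+\beta+a/z)(a\bar z+\beta+c/\bar z)$ gives
\begin{align*}
\frac{\Re\big(G(z)\overline{F(z)}\big)}{\rho^2}
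&=ac(\rho^2+\rho^{-2})+(a^2+c^2)\cos2\theta
+\beta(a+c)(\rho+\rho^{-1})\cos\theta+\beta^2\\
&>2ac-(a^2+c^2)+\beta^2=\beta^2-(c-a)^2\ge0.
\end{align*}
So $F(z)\neq0$ and $\Re(\zeta)>0$. By \eqref{re}, each $w_j$ in \eqref{sum}
satisfies $\Re\big((z+\bar\zeta)w_j\big)>0$. As $d=m\ge1$, it follows that
$Tf(z)\ne0$. This proves the first assertion by induction.

For the second, let $f$ be symmetric with $f(1)>0$, as $T_0$ is. For $m\ge1$ we have
$$
m\,Tf=F\cdot(mf-xf')+G\cdot f'.
$$
Reversing coefficients exchanges $F$ with $G$ (in degree $2$) and $mf-xf'$ with
$f'$ (in degree $m-1$). So $Tf$ is symmetric, which is also clear for $m=0$. Since
$Q(1)=0$, we get $Tf(1)=(a+\beta+c)f(1)\ge0$, and equality is excluded because $Tf$
is nonzero and Hurwitz stable. Induction and Lemma \ref{lem+semi} finish the proof.
\end{proof}

\subsection{Alternating descents of types \texorpdfstring{$A$ and $B$}{A and B}}

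The alternating Eulerian polynomials $\widehat A_n(x)$ and $\widehat B_n(x)$ have
degrees $n-1$ and $n$, respectively, and satisfy
\begin{align*}
2\widehat A_{n+1}(x)&=[(n-1)x^2+2x+n+1]\widehat A_n(x)+(1-x)(1+x^2)D_x\widehat A_n(x),\\
\widehat B_{n+1}(x)&=(nx^2+x+n+1)\widehat B_n(x)+(1-x)(1+x^2)D_x\widehat B_n(x),
\end{align*}
with $\widehat A_1(x)=\widehat B_0(x)=1$, see \cite{MY16} and
\cite[Section 4]{DZ21}. These are the cases $(\beta,\mu,\nu)=(1,-\frac12,\frac12)$
and $(1,-1,1)$ of \eqref{sym}. Theorem \ref{thm+sym} therefore recovers the
following result of \cite{DZ21}.

\begin{coro}
For $n\ge1$, both $\widehat A_n(x)$ and $\widehat B_n(x)$ are Hurwitz stable and
semi-$\gamma$-positive.
\end{coro}

\end{document}
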